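# The medial axis of any closed set is Lipschitz stable up to homotopy and log-Lipschitz stable as a length space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a closed subset of a compact Riemannian manifold, or a closed subset of $\mathbb R^d$ that contains its bounding sphere. Move $S$ by a diffeomorphism that is $\varepsilon$-close to the identity in $C^{1,1}$, and change the metric by $\varepsilon$ in $C^2$. We prove that the two unpruned medial axes are homotopy equivalent through Lipschitz maps that move points by $O(\varepsilon)$ and homotopies whose tracks have length $O(\varepsilon)$. These maps change a geodesic distance $D$ inside the medial axis by $O((1+D)\,\varepsilon\log(1/\varepsilon))$, which bounds the Gromov–Hausdorff distance. The constants do not depend on $S$. The logarithm is necessary, even for linear deformations of one fixed shape in $\mathbb R^4$. The first result contains the Riemannian stability conjectured by Dal Poz Kouřimská, Lieutier and Wintraecken.

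## 1 Introduction

In [10], Chazal and Soufflet showed that the medial axis of a $C^2$ manifold varies continuously, for the Hausdorff distance, under $C^2$ deformations of the ambient space. Dal Poz Kouřimská, Lieutier and Wintraecken [12] obtained a Lipschitz bound for arbitrary closed sets and $C^{1,1}$ deformations. They pointed out that this bound gives no topological information, and they conjectured that it extends to Riemannian manifolds.

The Hausdorff distance only records where the medial axis lies. It does not see which branches are attached to which, or how long they are. For most compact sets, in the sense of Baire, the medial axis is even dense [22]. On the other hand, one cannot ask for a homeomorphism between the medial axes, because an arbitrarily small deformation splits a degenerate Voronoi vertex.

In this paper we show that the structure of the medial axis is stable above the scale of the perturbation. For a perturbation of size $\varepsilon$ and any closed set, we prove the following.

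- The two medial axes are homotopy equivalent by maps and homotopies of size $O(\varepsilon)$ (Theorem 9).
- Their geodesic distances agree up to an error of order $\varepsilon\log(1/\varepsilon)$ (Theorem 11).
- The modulus $\varepsilon\log(1/\varepsilon)$ is optimal in every dimension $d\ge4$ (Theorem 14).

**Contribution and related work.** These results go beyond the literature in three respects.

The first is topological control. The medial axis has the homotopy type of the complement of the set [16, 2, 7]. The two medial axes are therefore known to be homotopy equivalent, but with no bound on how far the equivalence moves points. Stability up to homeomorphism is known for generic smooth data [6, 20], in a neighbourhood that depends on the data. Our bound is linear and uniform over all closed sets.

The second is metric control. Itoh and Tanaka [15] studied the geodesic distance on the cut locus of a smooth submanifold. Building on [9], Lieutier and Wintraecken [17] proved that a pruned medial axis is Gromov–Hausdorff stable with Hölder exponent $1/4$, under an assumption on the critical function. They allow arbitrary Hausdorff perturbations, for which pruning is unavoidable. We know of no earlier Gromov–Hausdorff bound for the whole medial axis.

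The third is the ambient space. Hausdorff continuity of the cut locus under $C^2$ perturbations is known for points and smooth submanifolds [1, 5, 4], without a rate. Quantitative results for $C^{2,\alpha}$ data are announced in [8]. Corollary 10 gives a Lipschitz bound for all closed sets, with the metric perturbed as well. It proves the conjecture of [12] for smooth compact manifolds.

**Motivation.** Shape analysis uses the medial axis as a space: one follows its branches, measures their lengths, and computes the persistent homology of functions on it. The lens distortions considered in [12] are ambient diffeomorphisms. Our theorems bound their effect on geodesic distances and on persistent homology. They also provide a modulus of continuity for the unpruned medial axis as a metric space, which is the kind of estimate that computability requires [17].

**Outline.** Section 2 recalls a map that pushes points towards the medial axis. In Section 3 we give a criterion, robust under perturbation, for a point to be pushed onto the medial axis, and deduce the topological result. In Section 4 we apply the criterion at every dyadic scale between $\varepsilon$ and $1$ to control lengths. Section 5 shows that each of these scales can really contribute. Three technical claims are proved in the appendix.

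## 2 Preliminaries: Rays and the pushing map

Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold without boundary, embedded isometrically in some $\mathbb R^N$. Lengths, diameters of subsets and Lipschitz constants refer to the Euclidean norm $|\cdot|$. The positive constants $C,c$, and those in $O(\cdot)$, depend only on the embedded manifold. In particular, **they never depend on the closed set.** The number $\varepsilon>0$ is at most a small constant.

In this section $S\subseteq M$ is closed and nonempty. Geodesics and the distance $d$ refer to any smooth metric that is $\varepsilon$-close to $g$ in $C^2$, possibly $g$ itself. The map $\exp$ always refers to $g$.

**Rays and the medial axis.** We regard $a=(x,\xi)\in TM\subset\mathbb R^{2N}$ as the covector $\langle\xi,\cdot\rangle$ at the *base point* $\operatorname{pr}a=x$. Let $H(a)$ be half its squared norm for the metric under consideration. Let $\varphi_s$ be the Hamiltonian flow of $H$, that is, the geodesic flow.

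We call $a$ a *ray* if $\operatorname{pr}\varphi_{-1}(a)\in S$. Thus a ray is the terminal covector of a geodesic $[0,1]\to M$ that leaves $S$ in any direction. Put $u=\frac12d(\cdot,S)^2$. A ray is *minimal* if $H(a)=u(x)$. The minimal rays at $x$ form a nonempty compact set $\Lambda(x)$. The *medial axis* is
$$\mathrm{ax}=\{x\in M\mid \#\Lambda(x)>1\}.$$
If $S$ is a smooth submanifold, the closure of $\mathrm{ax}$ is the cut locus. The *geodesic distance* $d_{\mathrm{ax}}(x,x')\in[0,\infty]$ is the infimum of the lengths of paths from $x$ to $x'$ inside $\mathrm{ax}$.

**Remark 1.** Suppose that $B\subset\mathbb R^d$ is a closed ball, that $\partial B\subseteq S\subseteq B$, and that the diffeomorphisms are the identity outside $B$, as in [12, Section 4]. Place $B$ in a large flat torus and add its exterior to $S$. Then $\mathrm{ax}$ is the usual Euclidean medial axis. After rescaling $B$ to radius one, all constants depend only on $d$.

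Our estimates take place in the compact set $P=\{(x,\xi)\in TM: |\xi|\le 2D_M\}$, where $D_M$ is the Riemannian diameter of $(M,g)$. Any $a,b\in P$ are joined in $P$ by a curve of length $O(|a-b|)$.

If a geodesic $\gamma:[0,1]\to M$ has terminal covector $b=(y,\eta)\in P$, then
$$\tfrac12d(\gamma(0),z)^2\le H(b)+\langle\eta,z-y\rangle+C|z-y|^2\qquad\text{for all }z\in M.\tag{1}$$
For $z$ near $y$, this follows by projecting the curve $\gamma(r)+r(z-y)$ to $M$ and expanding its energy to second order. For other $z$ it is trivial. If $b$ is a ray, the right-hand side of (1) bounds $u(z)$.

Let $\Gamma=\bigcup_y\operatorname{conv}\Lambda(y)$. Taking convex combinations in (1) and adding two of the resulting inequalities gives
$$\langle\eta-\eta',y-y'\rangle\le C|y-y'|^2\qquad\text{for }(y,\eta),(y',\eta')\in\Gamma.\tag{2}$$

If a differentiable function $\psi$ touches $u$ from above at $y$, then $d\psi_y\in\operatorname{conv}\Lambda(y)$. Otherwise some $v\in T_yM$ satisfies $d\psi_y(v)<\langle\xi,v\rangle$ for all $(y,\xi)\in\Lambda(y)$. Applying (1) with $z=y$ to minimal rays at $\exp_y(hv)$, and letting $h\downarrow0$, gives a contradiction.

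**The pushing map.** The *stretch* $E_s$ multiplies the initial velocity of a geodesic by $e^s$:
$$E_s(a)=\varphi_1\big(e^s\varphi_{-1}(a)\big)=e^s\varphi_{e^s-1}(a).$$
Here scalars act on the fibres. Stretches preserve rays, and $E_sE_{s'}=E_{s+s'}$.

The next lemma is a quantitative form of a theorem of Arnaud [3]. Maps of the type $R_t$ were used by Cannarsa, Cheng and Fathi [7] to study the topology of a single singular set.

**Lemma 2 (Pushing map).** *There is a constant $t_0>0$ such that, for $0<t\le t_0$ and $x\in M$, exactly one $b_t(x)\in\Gamma$ satisfies $\operatorname{pr}E_{-t}b_t(x)=x$. Put*
$$R_t(x)=\operatorname{pr}b_t(x),\qquad a_t(x)=E_{-t}b_t(x)\in T_xM,\qquad R_0=\mathrm{id}.$$
*Then the following hold.*

*(a) $|R_t(x)-R_t(x')|^2+c\,t^2|a_t(x)-a_t(x')|^2\le\big(1+C(t+\varepsilon)\big)|x-x'|^2$.*

*(b) $|R_t(x)-R_{t'}(x)|\le C|t-t'|$.*

*(c) If $R_t(x)\notin\mathrm{ax}$, then $b_t(x)$ is a minimal ray and $\Lambda(x)=\{a_t(x)\}$. In particular, $R_t(\mathrm{ax})\subseteq\mathrm{ax}$.*

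*Proof.* Let $\tau=1-e^{-t}$, so that $\operatorname{pr}E_{-t}=\operatorname{pr}\varphi_{-\tau}$. Let $y$ maximize $u-d(x,\cdot)^2/(2\tau)$. Since $u$ is Lipschitz, $d(x,y)=O(\tau)$. This is below the injectivity radius, which is uniformly positive near $g$ [13]. Hence $d(x,\cdot)^2/(2\tau)$ is smooth at $y$. Its differential $b$ lies in $\Gamma$ and satisfies $\operatorname{pr}\varphi_{-\tau}(b)=x$. This proves existence.

For $b=(y,\eta)\in P$, the velocity of the geodesic at $\varphi_{-r}(b)$ differs from $\eta$ by a function of $b$ with Lipschitz constant $O(r+\varepsilon)$. Integrating,
$$\operatorname{pr}\varphi_{-\tau}(b)=y-\tau\eta+e(b),\qquad\operatorname{Lip}(e)=O\big(\tau(\tau+\varepsilon)\big).$$
For $b,b'\in\Gamma$, put $n^2=|y-y'|^2+\tau^2|\eta-\eta'|^2$. By (2),
$$|(y-y')-\tau(\eta-\eta')|^2\ge(1-C\tau)n^2.$$
Moreover $|e(b)-e(b')|\le C(\tau+\varepsilon)n$. Therefore
$$|\operatorname{pr}\varphi_{-\tau}(b)-\operatorname{pr}\varphi_{-\tau}(b')|\ge\big(1-C(\tau+\varepsilon)\big)n.$$
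This gives uniqueness. It also gives (a), because $E_{-t}$ is $O(1)$-Lipschitz and $|y-y'|^2+\tau^2|b-b'|^2\le(1+\tau^2)n^2$.

For (b), the point $x'=\operatorname{pr}E_{-t'}b_t(x)$ satisfies $|x-x'|=O(|t-t'|)$ and $R_{t'}(x')=R_t(x)$. Now apply (a).

In (c), the set $\Lambda(R_t(x))$ is a single point, which must be $b_t(x)$. So either $x\in S$, or a shortest geodesic from $S$ continues beyond $x$. In both cases the minimal ray at $x$ is unique, since shortest paths have no corners. ∎

**The gap between two rays.** For $a=(x,\xi)$ and $b=(y,\eta)$, define
$$\mathcal A(a,b)=H(b)-H(a)+\tfrac12\langle\xi+\eta,x-y\rangle.$$
This is the excess energy of $b$ over $a$, corrected to first order for the different base points. Note that $\mathcal A(a,b)=-\mathcal A(b,a)$. Part (b) below is a variant of the estimate behind Mather's Lipschitz graph theorem [18]; see also [8].

**Lemma 3.** *Let $a=(x,\xi)$, and let $b=(y,\eta)\in P$ be a ray.*

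*(a) If $a$ is a minimal ray, then $\mathcal A(a,b)\ge-C|x-y|\,|a-b|$.*

*(b) If $0<T\le t_0$, $R_T(x)\notin\mathrm{ax}$ and $a=a_T(x)$, then $\mathcal A(a,b)\ge cT|a-b|^2-C|x-y|\,|a-b|$.*

*Proof.* Up to an error of $\frac12|x-y||a-b|$, the gap equals
$$\mathcal D=H(b)-H(a)+\langle\eta,x-y\rangle.$$
Thus (a) follows from (1) with $z=x$.

For (b), let $x_T=R_T(x)$ and $\tau=1-e^{-T}$. The triangle inequality gives
$$u(x_T)\le\frac{u(z)}{1-\tau}+\frac{d(x_T,z)^2}{2\tau}.$$
By Lemma 2(c), equality holds at $z=x$. The shortest geodesic from $x_T$ to $x$ has terminal covector $-\frac\tau{1-\tau}\xi$. Applying (1) to it yields
$$u(z)\ge H(a)+\langle\xi,z-x\rangle-\tfrac CT|z-x|^2 .$$
We compare this with the upper bound on $u(z)$ that (1) gives for $b$, and obtain
$$\mathcal D\ge\langle\xi-\eta,z-x\rangle-\tfrac CT|z-x|^2-C|x-y|^2 .$$
Let $v$ be the orthogonal projection of $\xi-\eta$ to $T_xM$. Take $z=\exp_x(c_1Tv)$ with a small constant $c_1$. Then $\mathcal D\ge cT|v|^2-C|x-y|^2$. Finally, $|a-b|\le|v|+C|x-y|$, because $\eta\in T_yM$. ∎

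## 3 Stability of the topology of the medial axis

We first fix the setting.

**Assumption 4.**

- The set $S\subseteq M$ is closed and nonempty.
- The map $F:M\to M$ is a diffeomorphism with $\|F-\mathrm{id}\|_{C^{1,1}}\le\varepsilon$, as a map to $\mathbb R^N$.
- The metric $\tilde g$ is smooth, and $\|\tilde g-g\|_{C^2}\le\varepsilon$.

We thus have two *systems*, $(S,g)$ and $(F(S),\tilde g)$. Section 2 applies to both, and objects of the second carry a tilde. Lengths for $g$ and $\tilde g$ differ by a factor $1+O(\varepsilon)$, which affects none of our statements. We therefore keep measuring all lengths in $\mathbb R^N$.

Let $F_\#$ send a covector $\xi$ at $p$ to $\xi\circ(D_pF)^{-1}$ at $F(p)$, and put
$$\Psi=\tilde\varphi_1\circ F_\#\circ\varphi_{-1}.$$
In Euclidean space this is, up to normalization, the correspondence of normal directions used in [12]. It satisfies $\Psi E_s=\tilde E_s\Psi$.

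For $t\in[\varepsilon,1]$, a *transport of size $t$* is one of the maps
$$E_s,\qquad\tilde E_s,\qquad\Psi E_s,\qquad\Psi^{-1}\tilde E_s,\qquad\text{with }|s|\le t.$$
A transport maps the rays of its source system onto those of its target system. It need not preserve minimality. Its inverse is a transport of the same size, and sizes add under composition. The following claim is proved in the appendix.

**Claim 5.** *Let $\Phi$ be a transport of size $t$, with stretch parameter $s$.*

*(a) On $P$, the map $\Phi-\mathrm{id}$ has supremum norm and Lipschitz constant $O(t)$.*

*(b) For $a,b\in P$ we have $\mathcal A(\Phi a,\Phi b)=e^s\mathcal A(a,b)+O(t|a-b|^2)$, where each gap is taken in its own system.*

From here on the two systems play symmetric roles, and each statement applies to both. For a scale $t\ge\varepsilon$, we magnify distances between base points by setting
$$|a-b|_t=|a-b|+\tfrac1t|\operatorname{pr}a-\operatorname{pr}b|.$$

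**Definition 6 (Cluster).** Let $K\ge1$. A *$(K,t)$-cluster* of a system is a compact set $Q\subset P$ with $\operatorname{diam}Q>0$, each element of which is the image of a minimal ray under a transport of size $Kt$ into that system. The cluster *surrounds* $a\in P$ if $|a-b|_t\le K\operatorname{diam}Q$ for all $b\in Q$.

The next lemma is the key step. It requires no lower bound on $\operatorname{diam}Q$, and this is why no pruning is needed.

**Lemma 7 (Capture).** *There is a constant $C_1$ with the following property. Let $Q$ be a $(K,t)$-cluster, and let $x\in M$ satisfy $|x-\operatorname{pr}b|\le Kt\operatorname{diam}Q$ for all $b\in Q$. Then $R_T(x)\in\mathrm{ax}$ whenever $C_1Kt\le T\le t_0$.*

*Proof.* Suppose that $R_T(x)\notin\mathrm{ax}$. Then $a=a_T(x)$ is a ray, by Lemma 2(c). Choose $b\in Q$ with $w=|a-b|\ge\frac12\operatorname{diam}Q>0$. Then $|x-\operatorname{pr}b|\le2Ktw$, so Lemma 3(b) gives
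$$\mathcal A(a,b)\ge(cT-CKt)w^2.$$

Choose a transport $\Phi$ of size $Kt$ such that $\Phi b$ is minimal. By Claim 5(a), the rays $\Phi a$ and $\Phi b$ are at distance $O(w)$, and their base points are at distance $O(Ktw)$. Lemma 3(a) gives $\mathcal A(\Phi b,\Phi a)\ge-CKtw^2$. By Claim 5(b),
$$\mathcal A(b,a)\ge-CKtw^2.$$
The left-hand sides of the two displayed inequalities sum to zero. Hence $T\le CKt$, which is false if $C_1$ is large. ∎

We now suppress $K$. Each rule below increases $K$ by a bounded factor, and we apply the rules a bounded number of times in succession, so that $K=O(1)$ throughout. We take $t\le t_1$, where the constant $t_1$ is so small that all quantities $O(t)$ below are much smaller than $t_0$. A point $x$ is *captured* at scale $t$ if it satisfies the hypothesis of Lemma 7 for some cluster.

**Lemma 8.** *At any scale $t\in[\varepsilon,t_1]$, the following hold.*

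*(a) If $y\in\mathrm{ax}$, then $\Lambda(y)$ surrounds every point of $\operatorname{conv}\Lambda(y)$.*

*(b) If $Q$ surrounds $a$ and $\Phi$ is a transport of size $O(t)$, then $\Phi Q$ surrounds $\Phi a$. In particular, $a_s(x)$ is surrounded if $0<s=O(t)$ and $R_s(x)\in\mathrm{ax}$.*

*(c) Suppose that $Q$ surrounds $a$, that $Q'$ surrounds $a'$, and that $\operatorname{pr}a=\operatorname{pr}a'$. Then $Q\cup Q'$ surrounds every point surrounded by $Q$ or by $Q'$.*

*(d) If $Q$ surrounds $a$, then every point of $M$ within $O(t\operatorname{diam}Q)$ of $\operatorname{pr}a$ is captured.*

*(e) If a path $\sigma$ of captured points joins $x_0,x_1\in\mathrm{ax}$, then $d_{\mathrm{ax}}(x_0,x_1)\le(1+Ct)\operatorname{len}\sigma+Ct$.*

*Proof.* Parts (a) and (d) follow from the definitions.

For (b), Claim 5(a) gives $\operatorname{diam}\Phi Q\ge\frac12\operatorname{diam}Q$ and $|\Phi a-\Phi b|_t\le C|a-b|_t$. The last assertion follows from (a), since $a_s(x)=E_{-s}b_s(x)$.

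For (c), let $w=\operatorname{diam}(Q\cup Q')$. Then $|a-a'|_t=|a-a'|\le(2K+1)w$. Hence $Q\cup Q'$ has diameter $O(w)$ for $|\cdot|_t$, and the triangle inequality concludes.

For (e), choose $T=O(t)$ by Lemma 7, and concatenate the three paths
$$(R_s(x_0))_{0\le s\le T},\qquad R_T\circ\sigma,\qquad(R_{T-s}(x_1))_{0\le s\le T}.\tag{3}$$
They lie in $\mathrm{ax}$ by Lemmas 2(c) and 7. Lemma 2(a,b) bounds their lengths. ∎

By (a) and (d), every point of $\mathrm{ax}$ has a neighbourhood of captured points. So (e) shows that $d_{\mathrm{ax}}$ is finite on each path component of $\mathrm{ax}$.

**Theorem 9.** *Under Assumption 4, for every $t\in[\varepsilon,t_1]$ there are maps $f:\mathrm{ax}\to\widetilde{\mathrm{ax}}$ and $\tilde f:\widetilde{\mathrm{ax}}\to\mathrm{ax}$ with the following properties.*

*(a) Both maps move points by at most $Ct$.*

*(b) Both maps are Lipschitz, with constant at most $1+C(t+\varepsilon/t)$.*

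*(c) The maps $\tilde f\circ f$ and $f\circ\tilde f$ are homotopic to the identity, inside $\mathrm{ax}$ and $\widetilde{\mathrm{ax}}$ respectively. Under these homotopies each point travels along a path of length at most $Ct$.*

The main case is $t=\varepsilon$. The choice $t=\sqrt\varepsilon$ gives homotopy equivalences that are $(1+C\sqrt\varepsilon)$-Lipschitz.

*Proof.* Let $x\in\mathrm{ax}$. By Lemma 8(b), both $a_t(x)$ and $\Psi a_t(x)$ are surrounded. So $\operatorname{pr}\Psi a_t(x)$ is captured in the second system. The same holds with the systems exchanged. By Lemma 7, we can fix $T=O(t)$ such that
$$f=\tilde R_T\circ\operatorname{pr}\circ\Psi\circ a_t,\qquad\tilde f=R_T\circ\operatorname{pr}\circ\Psi^{-1}\circ\tilde a_t$$
map each medial axis into the other.

By Claim 5(a), we have $\operatorname{pr}\circ\Psi=\operatorname{pr}+\varepsilon W$, where $W:P\to\mathbb R^N$ has supremum norm and Lipschitz constant $O(1)$. Thus
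$$f(x)=\tilde R_T\big(x+\varepsilon W(a_t(x))\big).\tag{4}$$
Lemma 2(a) gives $\operatorname{Lip}(a_t)=O(1/t)$. Parts (a) and (b) now follow from (4) and Lemma 2.

For (c), we follow $x$ through the composition. Put
$$c_1=a_t(x),\qquad c_2=\tilde a_T(\operatorname{pr}\Psi c_1),\qquad c_3=\tilde a_t(f(x)),\qquad c_4=a_T(\operatorname{pr}\Psi^{-1}c_3).$$
All four are surrounded, by Lemma 8(b). Each of the pairs
$$(\Psi c_1,\,c_2),\qquad(\tilde E_Tc_2,\,c_3),\qquad(\Psi^{-1}c_3,\,c_4)$$
has a common base point. Moreover $\operatorname{pr}E_Tc_4=\tilde f(f(x))$.

Write $a\sim a'$ if one cluster surrounds both. By Lemma 8(b,c), this relation is preserved by transports of size $O(t)$, is transitive, and holds for each of the three pairs. Therefore
$$E_{2T}c_1\ \sim\ \Psi^{-1}\tilde E_{2T}c_2\ \sim\ E_T\Psi^{-1}c_3\ \sim\ E_Tc_4 .$$
Let $Q$ surround the first and the last of these points. Their base points are then within $O(t\operatorname{diam}Q)$ of each other.

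Let $\sigma_x$ be the path $(\operatorname{pr}E_sc_1)_{0\le s\le2T}$, followed by the shortest $g$-geodesic to $\tilde f(f(x))$. It starts at $x$, has length $O(t)$, and depends continuously on $x$. By Lemma 8(b,d), all its points are captured. Applying the construction (3) to $\sigma_x$, with one pushing time for all $x$, gives the required homotopy. The map $f\circ\tilde f$ is treated symmetrically. ∎

**Corollary 10.** *Under Assumption 4, the Hausdorff distance between $\mathrm{ax}$ and $\widetilde{\mathrm{ax}}$ is at most $C\varepsilon$. For every $1$-Lipschitz function $h:M\to\mathbb R$, the persistent homology modules of the sublevel sets of $h|_{\mathrm{ax}}$ and $h|_{\widetilde{\mathrm{ax}}}$ are $C\varepsilon$-interleaved in every degree.*

*Proof.* Take $t=\varepsilon$ in Theorem 9. Part (a) bounds the Hausdorff distance. The maps and the homotopies raise $h$ by at most $C\varepsilon$, so they induce an interleaving, as in [14]. ∎

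## 4 Quantifying the distortion of geodesic distances

Theorem 9 with $t=\sqrt\varepsilon$ already controls geodesic distances up to an error of order $\sqrt\varepsilon$. To do better, we use the fact that a nearly shortest path cannot be shortened much through captured points, at any scale.

**Theorem 11.** *Under Assumption 4, let $f$ be the map of Theorem 9 for $t=\varepsilon$. Let $x_0,x_1\in\mathrm{ax}$. Then $d_{\mathrm{ax}}(x_0,x_1)$ and $d_{\widetilde{\mathrm{ax}}}(f(x_0),f(x_1))$ are both infinite, or*
$$\big|d_{\widetilde{\mathrm{ax}}}(f(x_0),f(x_1))-d_{\mathrm{ax}}(x_0,x_1)\big|\le C\varepsilon\log(1/\varepsilon)\,\big(1+d_{\mathrm{ax}}(x_0,x_1)\big).$$
*Every point of $\widetilde{\mathrm{ax}}$ is within geodesic distance $C\varepsilon$ of $f(\mathrm{ax})$. In particular, if $\mathrm{ax}$ has finite geodesic diameter $D$, then*
$$d_{GH}\big((\mathrm{ax},d_{\mathrm{ax}}),(\widetilde{\mathrm{ax}},d_{\widetilde{\mathrm{ax}}})\big)\le C(1+D)\,\varepsilon\log(1/\varepsilon).$$
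*The same holds for each pair of corresponding path components.*

*Proof.* Suppose that $d_{\mathrm{ax}}(x_0,x_1)$ is finite. Let $\gamma:[0,L]\to\mathrm{ax}$ be a unit speed path from $x_0$ to $x_1$ with $L\le d_{\mathrm{ax}}(x_0,x_1)+\varepsilon$. For any Lipschitz map $e:[0,L]\to\mathbb R^N$, the inequality $|v|\le\frac12(1+|v|^2)$ gives
$$\operatorname{len}(\gamma+e)\le L+\int\langle\dot\gamma,\dot e\rangle+\frac12\int|\dot e|^2.\tag{5}$$
For $t\in[\varepsilon,t_1]$, put $\zeta_t=W\circ a_t\circ\gamma$. In view of (4), we have to estimate the length of $\gamma+\varepsilon\zeta_\varepsilon$.

*Step 1: An energy bound.* By Lemma 2(a) and the same elementary inequality, almost everywhere
$$|(R_t\circ\gamma)^{\boldsymbol\cdot}|\le1+Ct-c\,t^2|(a_t\circ\gamma)^{\boldsymbol\cdot}|^2 .$$
By Lemma 2(b,c), we have $\operatorname{len}(R_t\circ\gamma)\ge d_{\mathrm{ax}}(x_0,x_1)-Ct\ge L-Ct$. Integrating, and using that $W$ is Lipschitz, we find
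$$\int|\dot\zeta_t|^2\le C(1+L)/t.\tag{6}$$

*Step 2: The contribution of one scale.* We show that, for $t\in[\varepsilon,t_1/2]$,
$$I_t:=\int\langle\dot\gamma,\dot\zeta_t-\dot\zeta_{2t}\rangle\le C(1+L).\tag{7}$$
Put $e=-t(\zeta_t-\zeta_{2t})$, and consider a point $x=\gamma(r)$. By Lemma 8(b,c), one cluster $Q$ at scale $t$ surrounds both $a_t(x)$ and $a_{2t}(x)$. Hence
$$|e(r)|\le Ct\,|a_t(x)-a_{2t}(x)|\le Ct\operatorname{diam}Q .$$

Let $\Pi$ be the closest point projection onto $M$. By Lemma 8(d), all points $\Pi(\gamma(r)+\mu e(r))$ with $\mu\in[0,1]$ are captured at scale $t$. So $\Pi\circ(\gamma+e)$, together with two end pieces of length $O(t)$, is a path of captured points from $x_0$ to $x_1$. At distance $O(t)$ from $M$, the differential of $\Pi$ has norm $1+O(t)$. Lemma 8(e) therefore yields
$$\operatorname{len}(\gamma+e)\ge L-Ct(1+L).$$
On the other hand, (5) and (6) give
$$\operatorname{len}(\gamma+e)\le L-tI_t+Ct(1+L).$$
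Together these prove (7).

*Step 3: Summing the scales.* Let $J$ be the largest integer with $2^J\varepsilon\le t_1$. The map $\zeta_{2^J\varepsilon}$ is $O(1)$-Lipschitz. Summing (7) over $t=2^j\varepsilon$, for $0\le j<J$, gives
$$\int\langle\dot\gamma,\dot\zeta_\varepsilon\rangle\le C(1+L)\log(1/\varepsilon).$$
Now apply (5) and (6) with $e=\varepsilon\zeta_\varepsilon$. The map $\tilde R_T$ in (4) is $(1+C\varepsilon)$-Lipschitz, so
$$d_{\widetilde{\mathrm{ax}}}(f(x_0),f(x_1))\le\operatorname{len}(f\circ\gamma)\le L+C(1+L)\,\varepsilon\log(1/\varepsilon).$$

The same upper bound holds for $\tilde f$. By Theorem 9(c), we have $d_{\mathrm{ax}}(x_i,\tilde f(f(x_i)))\le C\varepsilon$. This gives the lower bound and the statement on finiteness. Similarly, each $\tilde x\in\widetilde{\mathrm{ax}}$ is within geodesic distance $C\varepsilon$ of $f(\tilde f(\tilde x))$. Finally, a map with distortion at most $\kappa$ and $\kappa$-dense image gives $d_{GH}\le2\kappa$. ∎

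## 5 The logarithm is necessary

We construct a set in $\mathbb R^d$, $d\ge4$, whose medial axis is an annulus. Its inner boundary zigzags at all scales in the direction $e_3$. The closest points on the set oscillate at the same scales in the direction $e_4$. A linear map that mixes $e_3$ and $e_4$ then shortens the zigzag by a fixed multiple of $\varepsilon$ at each scale.

Let $\delta,\ell>0$ be small, $\mathbb T=\mathbb R/2\pi\mathbb Z$, and $n(s)=e_1\cos s+e_2\sin s$. We use the classical lacunary series at the borderline of Young's integration theory [21]:
$$\beta_1(s)=\delta\sum_{j\ge1}2^{-j/2}\cos2^js,\qquad\beta_2(s)=\delta\sum_{j\ge1}2^{-j/2}\sin2^js .$$
Both have $C^{1/2}$ norm $O(\delta)$. Define the unit vectors
$$U=\sqrt{1-\beta_1^2}\;\dot n+\beta_1e_3,\qquad V=\sqrt{1-\beta_2^2}\;n+\beta_2e_4 .$$
The function $\beta_1$ has mean zero and period $\pi$, while $\dot n(s+\pi)=-\dot n(s)$. So $U$ has mean zero. It is therefore the velocity of a closed curve $\gamma$ of length $2\pi$ with $\gamma(0)=n(0)$.

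Fix a smooth even probability density $m$ supported in $[-1,1]$. On $Z=\mathbb T\times[0,\ell]$, define
$$X(s,\lambda)=\int m(h)\big[\gamma(s+\lambda h)+\lambda V(s+\lambda h)\big]\,dh,\qquad\rho(\lambda)=\ell+\lambda-\frac{\lambda^2}{4\ell}.$$
Let $\Omega$ be the union of the open balls with centres $X(s,\lambda)$ and radii $\rho(\lambda)$. Let $S=B\setminus\Omega$, where $B$ is a large closed ball. The next two claims are proved in the appendix. They hold for all sufficiently small $\delta$ and $\ell$.

**Claim 12.** *The map $X$ is a bi-Lipschitz $C^1$ embedding, smooth for $\lambda>0$. It satisfies*
$$DX^\top DX=I+O(\lambda),\quad|D^2X|=O(\lambda^{-1/2}),\quad X_s=U+O(\sqrt\lambda),\quad X_\lambda=V+O(\sqrt\lambda).$$
*The coordinate $s:X(Z)\to\mathbb T$ is $1$-Lipschitz for the length metric of $X(Z)$.*

**Claim 13.** *The medial axis of $S$ is $X(\mathbb T\times(0,\ell])$. At each of its points $y$ we have $(y,\rho\nabla\rho)\in\operatorname{conv}\Lambda(y)$, where $\nabla\rho$ is the gradient of $\rho$ along this surface.*

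Let $A$ be the symmetric matrix that exchanges $e_3$ and $e_4$ and annihilates the other basis vectors. Put $F_\varepsilon(x)=x+\varepsilon\chi(x)Ax$, where the smooth function $\chi$ equals $1$ near $\overline\Omega$ and is supported in the interior of $B$. Then $F_\varepsilon-\mathrm{id}=O(\varepsilon)$ in every $C^k$ norm. We now fix $\delta$ and $\ell$, and let the constants depend on this construction.

**Theorem 14.** *Let $\mathrm{ax}$ and $\widetilde{\mathrm{ax}}$ be the Euclidean medial axes of $S$ and $F_\varepsilon(S)$. For all small $\varepsilon>0$, both have finite geodesic diameter, and*
$$d_{GH}\big((\mathrm{ax},d_{\mathrm{ax}}),(\widetilde{\mathrm{ax}},d_{\widetilde{\mathrm{ax}}})\big)\ge c\,\varepsilon\log(1/\varepsilon).$$

*Proof.* By Remark 1, Section 3 applies with a constant multiple of $\varepsilon$ in place of $\varepsilon$. By the two claims, geodesic and Euclidean distances on $\mathrm{ax}$ are comparable. Theorem 9 then gives
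$$d_{\widetilde{\mathrm{ax}}}(\tilde x,\tilde x')\le C\varepsilon+C|\tilde x-\tilde x'|.\tag{8}$$
In particular, both diameters are finite.

*Step 1: A short loop.* Let $y(s)=X(s,\varepsilon)$, and let $\xi(s)$ be the value of $\rho\nabla\rho$ at $y(s)$. Claim 12 gives
$$|\dot y|^2=1+O(\varepsilon),\qquad\dot y=U+O(\sqrt\varepsilon),\qquad\xi=\ell V+O(\sqrt\varepsilon),\qquad|\dot\xi|=O(\varepsilon^{-1/2}).$$
By Claim 13 and Lemma 8, the loop $z=\operatorname{pr}\Psi(y,\xi)$ consists of points that are captured at scale $O(\varepsilon)$ in the second system. Since $y-\xi\in\overline\Omega$,
$$z=(I+\varepsilon A)(y-\xi)+(I+\varepsilon A)^{-1}\xi .$$
Hence $\dot z=\dot y-2\varepsilon A\dot\xi+O(\varepsilon)$, and
$$|\dot z|\le\tfrac12(1+|\dot z|^2)=1-2\varepsilon\langle A\dot y,\dot\xi\rangle+O(\varepsilon).$$

Let $J=\lfloor\log_2(1/\varepsilon)\rfloor$, and let $\beta$ be the sum of the first $J$ terms of $\beta_1$. Then $A\dot y=\beta e_4+O(\sqrt\varepsilon)$ and $|\dot\beta|=O(\varepsilon^{-1/2})$. Integration by parts gives
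$$\int_{\mathbb T}\langle A\dot y,\dot\xi\rangle=-\int_{\mathbb T}\dot\beta\,\langle\xi,e_4\rangle+O(1)=-\ell\int_{\mathbb T}\dot\beta\,\beta_2+O(1)=\pi\ell\delta^2J+O(1).$$
By Lemmas 7 and 2(a), for a suitable $T=O(\varepsilon)$ the loop $\omega=\tilde R_T\circ z$ lies in $\widetilde{\mathrm{ax}}$ and has length at most
$$L:=2\pi-4\kappa,\qquad\text{where }\kappa=c\,\varepsilon\log(1/\varepsilon).$$
The loop $\tilde f\circ\omega$ is $O(\varepsilon)$-close to $y$, so it generates the fundamental group of the annulus $\mathrm{ax}$. Since $\tilde f$ is a homotopy equivalence, $\omega$ generates $\pi_1(\widetilde{\mathrm{ax}})\cong\mathbb Z$.

*Step 2: The Gromov–Hausdorff distance detects this loop.* We use a winding argument in the spirit of [19]. Suppose that there is a correspondence between the two spaces with distortion less than $\kappa$. For $\tilde x\in\widetilde{\mathrm{ax}}$, let $\sigma(\tilde x)\in\mathbb T$ be the coordinate $s$ of some corresponding point. By Claim 12, the map $\sigma$ increases distances by at most $\kappa$.

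Consider a closed chain of points in $\widetilde{\mathrm{ax}}$ with steps at most $L/3$. Each step changes $\sigma$ by at most $L/3+\kappa<2\pi/3$. The chain thus has a winding number, and this number is zero for chains of three points. By (8), a homotopy of loops can be subdivided into such triangles. So the winding number of a fine subdivision of a loop is well defined and invariant under free homotopy.

Cut $\omega$ into three arcs of equal length. Each has diameter at most $L/3$. Hence $\omega$ has the same winding number as the three cut points, namely zero. Since $\omega$ is a generator, every loop has winding number zero.

Now take a fine chain along $X(\cdot,\ell)$. Choose corresponding points in $\widetilde{\mathrm{ax}}$, and join consecutive ones by paths of length less than $3\kappa$. At each chosen point, $\sigma$ is within $\kappa$ of the original coordinate $s$. For small $\kappa$, the resulting loop has winding number one. This contradiction shows that $d_{GH}\ge\kappa/2$. ∎

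## 6 Conclusion and future work

Under $C^{1,1}$ deformations of the set and $C^2$ changes of the metric, the unpruned medial axis of any closed set is Lipschitz stable in position and up to homotopy. Its geodesic distance is stable with modulus $\varepsilon\log(1/\varepsilon)$, and from dimension four on this modulus is optimal.

Our constants depend on the smooth manifold $(M,g)$. We do not claim that bounds on its sectional curvature alone control them. We also do not know whether the logarithm is needed in dimension three, or for finite sets. The example uses two independent directions normal to a sheet of the medial axis, and we expect that nothing similar can happen on a surface.

**Conjecture 15.** *If $\dim M=2$, then Theorem 11 holds without the factor $\log(1/\varepsilon)$.*

## References

1. P. Albano. On the stability of the cut locus. *Nonlinear Anal.* 136, 2016.
2. P. Albano, P. Cannarsa, K. T. Nguyen, C. Sinestrari. Singular gradient flow of the distance function and homotopy equivalence. *Math. Ann.* 356, 2013.
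3. M.-C. Arnaud. Pseudographs and the Lax–Oleinik semi-group: a geometric and dynamical interpretation. *Nonlinearity* 24, 2011.
4. A. Bhowmick. Stability of the injectivity radius and the cut locus of submanifolds under perturbations. arXiv:2605.26499.
5. A. Bhowmick, J. Itoh, S. Prasad. Hausdorff stability of the cut locus under $C^2$-perturbations of the metric. arXiv:2503.19413.
6. M. Buchner. Stability of the cut locus in dimensions less than or equal to 6. *Invent. Math.* 43, 1977.
7. P. Cannarsa, W. Cheng, A. Fathi. Singularities of solutions of time dependent Hamilton–Jacobi equations. Applications to Riemannian geometry. *Publ. Math. IHÉS* 133, 2021.
8. P. Cannarsa, W. Cheng, J. Hong, W. Wei. On the cut locus of Hamilton–Jacobi equations I. arXiv:2609.02879.
9. F. Chazal, A. Lieutier. The "$\lambda$-medial axis". *Graphical Models* 67, 2005.
10. F. Chazal, R. Soufflet. Stability and finiteness properties of medial axis and skeleton. *J. Dyn. Control Syst.* 10, 2004.
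11. S. Conti, C. De Lellis, L. Székelyhidi Jr. $h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings. *Abel Symposia* 7, 2012.
12. H. Dal Poz Kouřimská, A. Lieutier, M. Wintraecken. The medial axis of any closed bounded set is Lipschitz stable with respect to the Hausdorff distance under ambient diffeomorphisms. arXiv:2212.01118.
13. P. Ehrlich. Continuity properties of the injectivity radius function. *Compositio Math.* 29, 1974.
14. P. Frosini, C. Landi, F. Mémoli. The persistent homotopy type distance. *Homology Homotopy Appl.* 21, 2019.
15. J. Itoh, M. Tanaka. The Lipschitz continuity of the distance function to the cut locus. *Trans. Amer. Math. Soc.* 353, 2001.
16. A. Lieutier. Any open bounded subset of $\mathbb R^n$ has the same homotopy type as its medial axis. *Computer-Aided Design* 36, 2004.
17. A. Lieutier, M. Wintraecken. Hausdorff and Gromov–Hausdorff stable subsets of the medial axis. *STOC*, 2023. arXiv:2303.04014.
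18. J. Mather. Action minimizing invariant measures for positive definite Lagrangian systems. *Math. Z.* 207, 1991.
19. Ž. Virk. 1-dimensional intrinsic persistence of geodesic spaces. *J. Topol. Anal.* 12, 2020.
20. C. T. C. Wall. Geometric properties of generic differentiable manifolds. *Lecture Notes in Math.* 597, 1977.
21. L. C. Young. An inequality of the Hölder type, connected with Stieltjes integration. *Acta Math.* 67, 1936.
22. T. Zamfirescu. The nearest point mapping is single valued nearly everywhere. *Arch. Math.* 54, 1990.

## A Proofs of the claims

**Proof of Claim 5.** (a) We work on fixed bounded parts of $TM$, with the norm given by the supremum plus the Lipschitz constant. Both Hamiltonian vector fields are bounded in $C^1$, so $E_s-\mathrm{id}$ and $\tilde E_s-\mathrm{id}$ are $O(|s|)$. The two fields differ by $O(\varepsilon)$ in $C^1$, and the field of $g$ is smooth. Grönwall's inequality therefore gives $\tilde\varphi_1-\varphi_1=O(\varepsilon)$.

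By Assumption 4, we have $F_\#^{\pm1}-\mathrm{id}=O(\varepsilon)$. Since $\varphi_1$ is smooth, also $\varphi_1F_\#^{\pm1}-\varphi_1=O(\varepsilon)$. Hence
$$\Psi-\mathrm{id}=(\tilde\varphi_1-\varphi_1)\circ F_\#\varphi_{-1}+(\varphi_1F_\#-\varphi_1)\circ\varphi_{-1}$$
and
$$\Psi^{-1}-\mathrm{id}=(\varphi_1F_\#^{-1}-\varphi_1)\circ\tilde\varphi_{-1}+(\varphi_1-\tilde\varphi_1)\circ\tilde\varphi_{-1}$$
are $O(\varepsilon)$. Composing with a stretch proves (a).

(b) Let $\theta=\langle\xi,dx\rangle$ be the Liouville form. Since $H$ is quadratic on the fibres, Cartan's formula gives $\varphi_{-1}^*\theta=\theta-dH=:\alpha$, in each system. The map $F_\#$ preserves integrals of $\theta$ along Lipschitz curves, by the chain rule. Scaling the fibres by $e^s$ multiplies these integrals by $e^s$. Thus
$$\int_{\Phi\circ\sigma}\alpha=e^s\int_\sigma\alpha$$
for every Lipschitz curve $\sigma$.

Let $\sigma(r)=(x(r),\xi(r))$ run from $b$ to $a$ in $P$, with length $O(|a-b|)$. A direct computation gives
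$$\int_\sigma\alpha-\mathcal A(a,b)=q(\sigma):=\frac12\iint\operatorname{sgn}(r-r')\,\langle\dot\xi(r'),\dot x(r)\rangle\,dr\,dr'.$$
The same identity holds for $\Phi\circ\sigma$. Therefore
$$\mathcal A(\Phi a,\Phi b)-e^s\mathcal A(a,b)=e^sq(\sigma)-q(\Phi\circ\sigma).$$
By (a), the velocity of $\Phi\circ\sigma$ is $\dot\sigma+O(t|\dot\sigma|)$. So the right-hand side is $O(t|a-b|^2)$. ∎

In the two remaining proofs, the constants are independent of $\delta$ and $\ell$.

**Proof of Claim 12.** The underlying idea is the quadratic mollification estimate of [11]. For $|h|\le4$, the definitions give
$$\begin{gathered}\langle U(s),U(s+h)\rangle,\ \langle V(s),V(s+h)\rangle=1+O(\delta^2|h|+h^2),\\ \langle U(s),V(s+h)\rangle=(1+O(\delta^2))\sin h.\end{gathered}\tag{9}$$
With $U$ and $V$ evaluated at $s+\lambda h$, we have
$$X_s=\int(mU-m'V)\,dh,\qquad X_\lambda=\int(hmU-hm'V)\,dh.$$
The kernels $m$, $-m'$, $hm$, $-hm'$ have integrals $1,0,0,1$. Hence $X$ is $C^1$ on $Z$, with $X_s=U+O(\sqrt\lambda)$ and $X_\lambda=V+O(\sqrt\lambda)$. Each second derivative is $\lambda^{-1}$ times an integral of the same form, in which both kernels have integral zero.

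Let $z=(s,\lambda)$ and $z'=(s',\lambda')$ with $|s-s'|\le\pi$, and put $r=\lambda+\lambda'+|s-s'|$. Expanding inner products as double integrals and using (9), we get
$$DX(z)^\top DX(z')=I+O(r),\quad|DX(z)^\top D^2X(z')|=O(r/\lambda'),\quad|D^2X(z)|^2=O(1/\lambda).\tag{10}$$

Since $\int hm'=-1$, the same expansion gives
$$|X_s|^2\ge1+2\lambda-O(\delta^2\lambda+\lambda^2)\ge1+\lambda.$$
Together with (10), this yields
$$|DX(\dot s,\dot\lambda)|^2\ge(1+\lambda)\dot s^2-C\lambda|\dot s\dot\lambda|+\tfrac12\dot\lambda^2\ge\dot s^2 .$$
This is the assertion on the coordinate $s$.

Next write $\Delta=z'-z=(\Delta s,\Delta\lambda)$ and $X(z')-X(z)=DX(z)\Delta+Y$. Then
$$|DX(z)^\top Y|\le C|\Delta|^2,\qquad|Y|\le C|\Delta|^2(\lambda+|\Delta|)^{-1/2}.\tag{11}$$
If $|\Delta|\le\lambda/2$, this follows from Taylor's formula and the last two estimates in (10). Otherwise, let $z''$ lie on the segment from $z$ to $z'$, and put $G=DX(z'')-DX(z)$. The first estimate in (10) shows that $DX(z)^\top G$ and $G^\top G$ are $O(|\Delta|)$. Integrating $G\Delta$ along the segment gives (11).

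Finally, we show that
$$|X(z')-X(z)|^2\ge\tfrac14(\Delta s)^2+\tfrac34(\Delta\lambda)^2.\tag{12}$$
By (10) and (11), the left-hand side is at least $(1-C\ell-C|\Delta|)|\Delta|^2$. This suffices when $|\Delta s|$ is below a small absolute constant. For larger $|\Delta s|$, use $|X-n|=O(\delta+\ell)$ and $|n(s')-n(s)|\ge\frac2\pi|\Delta s|$. Thus (12) holds, and $X$ is a bi-Lipschitz embedding. ∎

**Proof of Claim 13.** We have $\ell\le\rho\le2\ell$ and $\rho'=1-\lambda/(2\ell)$. By (10), $|\nabla\rho|^2=\rho'^2(1+O(\lambda))$. Hence
$$\frac\lambda{2\ell}\le1-|\nabla\rho|^2\le\frac{2\lambda}\ell.\tag{13}$$

Call a unit vector $\nu$ a *contact direction* at $z=(s,\lambda)$ if $\langle\nu,X_s\rangle=0$ and $\langle\nu,X_\lambda\rangle=\rho'$. When $\lambda=\ell$, we relax the last equality to $\langle\nu,X_\lambda\rangle\le\rho'$. The corresponding *contact point* is $p=X(z)-\rho(\lambda)\nu$.

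For $\lambda<\ell$, the contact directions form a $(d-3)$-sphere with centre $\nabla\rho$ and radius $\sqrt{1-|\nabla\rho|^2}$. This sphere is the single point $V(s)$ when $\lambda=0$. For $\lambda=\ell$, the contact directions include that sphere.

In all cases, the component of $\nu$ normal to the surface has length at most $\sqrt{2\lambda/\ell}$. So (11) gives $|\langle\nu,Y\rangle|\le C\ell^{-1/2}|\Delta|^2$. Let $\Delta X$ and $\Delta\rho$ be the increments from $z$ to $z'\ne z$. We have $|\Delta\rho|\le|\Delta\lambda|$ and $\rho'\Delta\lambda-\Delta\rho=(\Delta\lambda)^2/(4\ell)$. Together with (12), this yields
$$\begin{aligned}|X(z')-p|^2-\rho(\lambda')^2&=|\Delta X|^2-(\Delta\rho)^2+2\rho\big(\langle\nu,\Delta X\rangle-\Delta\rho\big)\\&\ge\tfrac14(\Delta s)^2-\tfrac14(\Delta\lambda)^2+\tfrac12(\Delta\lambda)^2-C\sqrt\ell\,|\Delta|^2>0.\end{aligned}$$
Thus every contact point lies in $\partial\Omega$ and belongs to exactly one of the closed balls.

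Conversely, each $p\in\partial\Omega$ lies on the boundary of the ball at some $z$. This $z$ minimizes $|X-p|-\rho$ on $Z$, and the first order conditions say that $p$ is a contact point at $z$. At $\lambda=0$, the condition $\langle\nu,V\rangle\ge1$ forces equality.

So the points of $S$ closest to $X(z)$ are exactly the contact points at $z$. It follows that $X(z)\in\mathrm{ax}$ if and only if $\lambda>0$. It also follows that $(X,\rho\nabla\rho)\in\operatorname{conv}\Lambda(X)$.

It remains to show that every $x\in\mathrm{ax}$ lies in $X(Z)$. Such an $x$ lies in $\Omega$. Let $p=X(z)-\rho\nu$ be one of its closest points.

If $\langle v,\nu\rangle<0$, then $p+hv\in S$ for all small $h>0$. Otherwise there are $h_i\downarrow0$ such that $p+h_iv$ lies in the open ball at some $z_i$. Then $z_i\to z$, because $p$ belongs to only one closed ball. Also $\langle v,X(z_i)-p\rangle>0$, because $p\notin\Omega$. In the limit $\langle v,\nu\rangle\ge0$, a contradiction.

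Since $p$ is closest to $x$, we conclude that $\langle v,x-p\rangle\le0$ for all such $v$. Hence $x=p+\mu\nu$ for some $\mu>0$.

An interior point of a shortest segment to $S$ has a unique closest point. This excludes $\mu<\rho$. It also excludes $\mu>\rho$ when $\lambda>0$. Suppose finally that $\lambda=0$ and $\mu>\ell$. Put $x_0=X(s,0)$ and $\tau=1-\ell/\mu>0$, so that $x_0=(1-\tau)x+\tau p$. Then
$$|x_0-q|^2-|x_0-p|^2\ge\tau|p-q|^2\qquad\text{for all }q\in S.$$
If $q$ is closest to $y=X(s,\lambda')$, it follows that $2\langle y-x_0,q-p\rangle\ge\tau|p-q|^2$. Hence $|p-q|=O(\lambda'/\tau)$. By (13), however, the points closest to $y$ contain a sphere of radius at least $\sqrt{\ell\lambda'/2}$. This is a contradiction as $\lambda'\downarrow0$. Therefore $\mu=\rho$ and $x=X(z)$. ∎
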